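# HETEROTIC VACUA WITH MAXIMAL SUPERSYMMETRY AND THEIR TYPE IIA DUALS: A CLASSIFICATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using a Borcherds product built from the half-BPS spectrum, we classify heterotic vacua with sixteen supercharges in five and four dimensions. We assume that the neutral chiral algebra is strongly rational, but not that the vacuum is an orbifold. In five dimensions the moduli space has exactly 42 components, each with a candidate Type IIA dual on $(K3\times S^1)/\mathbb Z_N$. In four dimensions the vacua come precisely from commuting pairs of automorphisms of the Leech lattice theory, and the number of vector multiplets is $0,2,4,6,8,10,14$ or $22$.

## 1. Introduction

Six-dimensional string-string duality [1] gives rise to further dual pairs when both sides are divided by a freely acting symmetry. Following the discovery of heterotic strings of reduced rank [2], Chaudhuri and Lowe [3] obtained such a pair for each of the fourteen abelian groups acting symplectically on $K3$.

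The list has since grown [4]. The symmetries of $K3$ sigma models lie in the Conway group $\mathrm{Co}_0$ [5]. Persson and Volpato [6] constructed a dual pair for each class of $\mathrm{Co}_0$ that fixes a four-plane. Six-dimensional vacua have been organized by the meromorphic theories with $c=24$ [7], whose relation to $\mathrm{Co}_0$ was found by Höhn [8].

Less is known below six dimensions. That the rank always drops by an even number has been an empirical observation [9]. Four-dimensional islands, which have no vector multiplets, were recently catalogued by starting from cyclic Leech lattice twists [10,11]. Their consistency was proved only in some cases, and [10] describes the general four-dimensional classification as open. One would like to know whether these constructions miss anything.

Here we answer this question for perturbative heterotic vacua whose neutral chiral algebra is strongly rational.

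1. In five dimensions there are exactly 42 components. They are the five-dimensional versions of the models of [6]. The rank and the determinant of the charge lattice distinguish them.
2. In four dimensions the vacua come precisely from commuting pairs of automorphisms of the Leech lattice theory. One automorphism is not enough, even for islands. All 28 cyclic island twists of [10] give consistent theories.
3. The reduction in rank is even in every dimension $D\ge4$, and we determine its possible values for $D=4,5$.
4. Apart from four-dimensional islands, every vacuum with $D=4,5$ is a freely acting orbifold of $T^4\times T^{6-D}$, and so has a candidate Type IIA dual.

The argument uses an observation of Wang and Williams [12]: a modular form of singular weight is nonzero at some one-dimensional cusp. For lattices containing $\Gamma^{2,2}$ they relate that cusp to the Leech lattice. Such a cusp also appears in [13], for the eleven Borcherds products attached to $c=24$ theories. We apply the idea to an arbitrary heterotic vacuum, and reconstruct the vacuum from the cusp.

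## 2. The Conway Group and the Dual Pair Construction

The strategy is to change the signature of the charge lattice, as in [5,7], until it has at most two negative directions. Null subspaces of the new lattice define meromorphic theories with $c=24$. We show that one of these is always the theory $V_\Lambda$ of the Leech lattice $\Lambda$.

With sixteen supercharges in $D$ dimensions, the right-moving internal theory consists of $10-D$ free superfields [14]. Let $n$ be the rank of the left-moving current algebra, which is the generic number of vector multiplets. Let $W$ be the commutant of a Cartan subalgebra in the left-moving chiral algebra. Then $W$ has no currents, and its central charge $s=26-D-n$ is the reduction in rank. We write
$$r=24-s=n+D-2 .$$

We assume that $W$ is strongly rational, meaning rational, $C_2$-cofinite, self-dual and of CFT type. Modular invariance then pairs its irreducible modules with the charge classes of the free bosons. This leads to the following definitions, to which all our theorems refer.

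Call $W$ *pointed* if it is strongly rational and its irreducible modules $W(\gamma)$ are simple currents, all of positive weight except the vacuum. The labels $\gamma$ form a finite abelian group $A$. The weight modulo 1 is a nondegenerate quadratic form $h$ on $A$, with bilinear form $b$.

A *triple* $(W,E,\phi)$ consists of a pointed $W$, an even lattice $E$, and a surjection $\phi:E^*\to A$ with kernel $E$, such that
$$p^2/2+h(\phi(p))\in\mathbb Z\qquad(p\in E^*). \tag{2.1}$$
In particular $|\det E|=|A|$. The associated theory is the simple current extension
$$\bigoplus_{p\in E^*}W(\phi(p))\otimes\mathcal F_p , \tag{2.2}$$
where $\mathcal F_p$ is the Fock space of momentum $p$.

A *vacuum* in $D$ dimensions is a triple $(W,L,\phi)$ in which $L$ has signature $(n,10-D)$, while $W$ has central charge $26-D-n$ and no currents. The moduli vary the splitting of $L\otimes\mathbb R$ into left- and right-movers. Components of the moduli space are therefore isomorphism classes of such triples.

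We will need the following known facts.

**(i)** The characters $\chi_\gamma$ of a pointed $W$ transform in the Weil representation of $A$, up to the phases fixed by the central charge. If $h$ vanishes on a subgroup $H$, then $W(H)=\bigoplus_{\gamma\in H}W(\gamma)$ is pointed, with group $H^\perp/H$ [15].

**(ii)** The currents of a strongly rational meromorphic theory with $c=24$ form a Lie algebra that is zero, semisimple, or abelian of dimension 24. In the last case the theory is $V_\Lambda$ [16].

**(iii)** Let $M$ be even of signature $(l,2)$, with $l\ge3$. Let $F_\gamma=\sum_m c_\gamma(m)q^m$ be a weakly holomorphic form of weight $1-l/2$ for the Weil representation of $M(-1)$, with integer coefficients. Then there is a nonzero meromorphic automorphic form of weight $c_0(0)/2$, with a multiplier of finite order. Its divisor is supported on the $\lambda^\perp$ with $\lambda\in M^*$ primitive and $\lambda^2>0$. The multiplicity of $\lambda^\perp$ is $\sum_{j\ge1}c_{j\lambda}(-j^2\lambda^2/2)$ [17, Theorem 13.3].

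**(iv)** A holomorphic automorphic form of the singular weight $l/2-1$ has Fourier coefficients only at null vectors [18, §3; 12, §2.1].

**(v)** Given an even lattice $E$ of signature $(a,a')$, there is one with the same completions $E\otimes\mathbb Z_p$ in signature $(a\pm4,a'\mp4)$, whenever both entries are nonnegative. For two even lattices of equal signature, every isometry of discriminant forms is induced by isometries of the completions [19, §§1.9–1.10].

**(vi)** If $Q$ is an even positive definite lattice without roots, then $\mathrm{Aut}(V_Q)$ is an extension of $O(Q)$ by the character group $\mathrm{Hom}(Q,\mathbb C^*)$ [20].

We first describe reduction along a null subspace, and its inverse.

**Lemma 1.** *Let $(W,E,\phi)$ be a triple and $I\subset E\otimes\mathbb Q$ a null subspace of dimension $m$. Set*
$$H=\phi(E^*\cap I),\qquad K=(E\cap I^\perp)/(E\cap I). \tag{2.3}$$
*Then $h$ vanishes on $H$, the group $H$ is generated by $m$ elements, and $\phi$ induces a triple $(W(H),K,\bar\phi)$.*

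*Conversely, fix $W$, a subgroup $H=\bigoplus_{a=1}^m\langle\eta_a\rangle$ on which $h$ vanishes, and a triple $(W(H),K,\bar\phi)$. Up to isomorphism there is exactly one $(W,E,\phi,I)$ that induces this triple and has a basis $e_a$ of $E^*\cap I$ with $\phi(e_a)=\eta_a$.*

*Proof.* The claims about $H$ follow from (2.1) and (2.3). We have $K^*=(E^*\cap I^\perp)/(E^*\cap I)$. If $\phi(x)\in H^\perp$, then $x$ pairs integrally with the primitive sublattice $E^*\cap I$. It can therefore be moved into $I^\perp$ by adding a vector of $E$. So $\phi$ induces a surjection $K^*\to H^\perp/H$, whose kernel is $K$.

For the converse, let $N_a\geq1$ be the order of $\eta_a$. Choose a basis $k_j$ of $K^*$ and lifts $\beta_j\in H^\perp$ of $\bar\phi(k_j)$. Choose also $\theta_a\in A$ with $b(\eta_a,\theta_c)=-\delta_{ac}/N_a$. Let $P$ be free on generators $e_a,x_j,u_a$, which $\phi$ sends to $\eta_a,\beta_j,\theta_a$. Put
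$$e_a\cdot e_c=e_a\cdot x_j=0,\qquad e_a\cdot u_c=\delta_{ac}/N_a,\qquad x_i\cdot x_j=k_i\cdot k_j. \tag{2.4}$$
Condition (2.1) fixes $x_j\cdot u_a$, $u_a\cdot u_c$ for $a\ne c$, and $u_a^2/2$ modulo integers. Choose any representatives.

Then $\phi$ is onto, its kernel is $P\cap P^*$, and
$$|\det P|^{-1}=|H|^2|\det K|=|A|.$$
The kernel and $P^*$ thus have the same covolume, so they coincide. We take $E=P^*$.

For uniqueness, take any such $E$. Then $E\cap I$ has basis $N_ae_a$. Lift $k_j$ to $x_j\in E^*\cap I^\perp$ with $\phi(x_j)=\beta_j$. Lift $\theta_a$ to $u_a\in E^*$, and adjust it by a vector of $E$ so that (2.4) holds. These vectors and the $e_a$ form a basis of $E^*$. Adding multiples of $N_ae_a$ to the $x_j$ and $u_c$ shifts the remaining products by arbitrary integers. The Gram matrix can therefore be made equal to that of $P$. ∎

The lemma has an orbifold interpretation. For any subgroup $H$ on which $h$ vanishes, consider the theory built from $W(H)$ and the lattice $\phi^{-1}(H)$. Its sectors $W(\gamma)\otimes\mathcal F_p$ are graded by $\gamma-\phi(p)\in H$, so the dual group $\widehat H$ acts on it. The invariant states are the terms of (2.2) with $\phi(p)\in H^\perp$. The other terms of (2.2) are the twisted sectors.

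When $H$ comes from a null subspace, the $e_a$ and vectors of $E$ dual to them span a $\Gamma^{m,m}$. Hence $\phi^{-1}(H)\cong K\oplus\Gamma^{m,m}$. Viewing the $e_a$ as momenta on $T^m$, we see that $\widehat H$ translates the $a$-th circle by $1/N_a$ of its period. The orbifold is then freely acting.

Now suppose that $W$ has central charge $24-r$, that $E$ has signature $(r+m,m)$, and that $\dim I=m$. Then $K$ is positive definite of rank $r$. By (i), the reduced triple defines a meromorphic theory $V_I$ with $c=24$.

**Lemma 2.** *Let $(W,M,\phi)$ be a triple with $M$ of signature $(r+2,2)$, $r\ge2$. Suppose that $W$ has central charge $24-r$ and no currents. Then every nonzero null vector $z\in M$ lies in a rational null plane $I$ with $V_I\cong V_\Lambda$.*

*Proof.* Consider the functions that count half-BPS states,
$$F_\gamma=\frac{\chi_\gamma}{\eta^{\,r}}=\sum_m c_\gamma(m)q^m .$$
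By (i) they satisfy the hypotheses of (iii) with $l=r+2$. All coefficients are nonnegative, so the Borcherds product $\Psi$ is holomorphic. Call $\lambda\in M^*$ a *root* if $\lambda^2>0$ and $c_{\phi(\lambda)}(-\lambda^2/2)>0$. Then $\Psi$ vanishes on $\lambda^\perp$ for every root.

Since $W$ has no currents, $F_0=q^{-1}+r+O(q)$. So $\Psi$ has weight $r/2$, which is the singular weight.

Choose a rational null vector $z'$ with $z\cdot z'=1$. The space orthogonal to $z$ and $z'$ is Lorentzian; let $C$ be its forward cone. Parametrize the symmetric domain by $Z+z'-\frac12Z^2z$, with $\mathrm{Im}\,Z\in C$. By (iv),
$$\Psi(Z)=\sum_\mu a(\mu)\,e^{-2\pi i\,\mu\cdot Z},$$
where $\mu$ runs over rational null vectors in the closure of $C$. A nonzero form of positive weight is not constant, so $a(\mu_0)\ne0$ for some $\mu_0\ne0$. Let $I$ be the span of $z$ and $\mu_0$.

We have $\mu\cdot\mu_0<0$ unless $\mu$ is a multiple of $\mu_0$. Dominated convergence gives
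$$\lim_{t\to\infty}\Psi(Z+it\mu_0)=\sum_{y\ge0}a(y\mu_0)e^{2\pi iy\tau}=:f(\tau),\qquad \tau=-\mu_0\cdot Z,$$
and $f$ is not identically zero.

Suppose that a root $\lambda=\lambda_0+kz$ is orthogonal to $I$, where $\lambda_0\perp z,z'$. Then $\Psi$ vanishes on the hyperplane $\lambda_0\cdot Z+k=0$, which is preserved by $Z\to Z+it\mu_0$. Since $\lambda_0$ is spacelike, this hyperplane meets the domain. Since $\lambda_0$ is not proportional to $\mu_0$, the function $\tau$ is not constant on it. So $f$ vanishes on an open set, a contradiction.

A current of $V_I$ with nonzero charge in $K^*$ would lift to a root orthogonal to $I$. Hence the $r$ currents $K\otimes\mathbb C$ are central in the current algebra of $V_I$. That algebra is then neither zero nor semisimple, and (ii) gives $V_I\cong V_\Lambda$. ∎

For a finite group $G\subset\mathrm{Aut}(V_\Lambda)$, let $\Lambda^G$ be the sublattice fixed by its image in $\mathrm{Co}_0=O(\Lambda)$. Let $\Lambda_G$ be the orthogonal complement. Write $\bar G$ for the image of $G$ in $\mathrm{Aut}(V_{\Lambda_G})$, and set
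$$W_G=(V_{\Lambda_G})^{G}.$$

**Theorem 1.** *Let $D=4$ or $5$. An algebra $W$ occurs in a $D$-dimensional vacuum if and only if $W\cong W_G$, where $G$ is finite abelian, is generated by $6-D$ elements, and has $r=\mathrm{rank}\,\Lambda^G\ge D-2$. In that case*
$$n=r-D+2,\qquad |A|=|\bar G|^2\det\Lambda^G, \tag{2.5}$$
*and the vacuum is an asymmetric orbifold of a toroidal compactification by $\bar G$.*

*Proof.* Given a vacuum, use (v) to replace $L$ by a lattice $M$ of signature $(r+6-D,\,6-D)$.

If $D=4$, then $M$ is indefinite of rank at least six. It contains a null vector by Meyer's theorem, and Lemma 2 applies. If $D=5$, apply Lemma 2 to $M\oplus\Gamma^{1,1}$, taking $z,z'$ to be the null basis of $\Gamma^{1,1}$. Then $\mu_0\in M\otimes\mathbb Q$, and the line through $\mu_0$ gives the same $H$ and $V_I$ as the plane. In both cases $M$ has a null subspace $I$ of dimension $6-D$ with $V_I\cong V_\Lambda$.

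The lattice vertex operators of $K$ commute with the currents orthogonal to $K\otimes\mathbb C$, so $K\subset\Lambda$. Any vector of $\Lambda\cap(K\otimes\mathbb Q)$ gives a state of weight zero under $W(H)$, so it lies in $K$. Thus $K$ is primitive in $\Lambda$. The commutant $W(H)$ of $K\otimes\mathbb C$ is the lattice theory of $K^\perp$.

The theory $V_I$ is graded by $\gamma\in H^\perp$. Extend $6-D$ generators of $\widehat H$ to characters of $H^\perp$. They generate a finite abelian group $G\subset\mathrm{Aut}(V_\Lambda)$ that fixes $K\otimes\mathbb C$ and satisfies $W(H)^G=W$. Since $W$ has no currents, $\Lambda^G=K$. So $W=W_G$.

Conversely, let $G$ be as stated. Clearly $W_G$ has no currents. It is strongly rational [21]. Its irreducible modules occur in twisted modules of $V_{\Lambda_G}$ [22], so all but the vacuum have positive weight. It remains to show that they are simple currents; for cyclic groups this is due to Lam [23].

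The modules of $(V_\Lambda)^G$ are those of a twisted Drinfeld double $D^\omega(G)$ [24]. In the sector twisted by $a$, they are projective representations of $G$. The commutator of these representations is the total antisymmetrization of $\omega$, evaluated on $(a,\cdot,\cdot)$. An alternating trilinear form on a group with two generators vanishes. So all irreducible modules of $(V_\Lambda)^G$ have Frobenius–Perron dimension one.

Decomposing by charge exhibits $(V_\Lambda)^G$ as a simple current extension of $W_G\otimes V_{K_0}$ [25]. Here $K_0$ has finite index in $\Lambda^G$, and the extending group $J$ embeds in $K_0^*/K_0$. Given an irreducible $W_G$-module $X$, choose a coset of $K_0$ whose monodromy with $J$ cancels that of $X$. Their product induces a module of $(V_\Lambda)^G$ with the same dimension as $X$. This module is irreducible, because $J$ moves the coset freely. So $X$ has dimension one, and $W_G$ is pointed.

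We now have $V_{\Lambda_G}=W_G(H)$, with $H$ dual to $\bar G$. The Leech gluing gives a triple $(V_{\Lambda_G},\Lambda^G,\bar\phi)$. Lemma 1 with $m=6-D$ produces $M$, and (v) produces $L$, since $r+m\ge4$.

Finally, (2.5) follows from $|A|=|H|^2\,|H^\perp/H|$. The lattice $\phi^{-1}(H)\supset L$ glues to $\Lambda_G$ to give a Narain lattice. The last claim is then the orbifold interpretation given after Lemma 1. ∎

To construct a dual pair, we need a null subspace in the physical lattice $L$ rather than in $M$.

**Theorem 2.** *Let $D=4$ or $5$, and suppose $n\ge6-D$. Then the vacuum is a freely acting orbifold $(T^4\times T^{6-D})/\bar G$. The group acts on $\Gamma^{20,4}$ with coinvariant lattice $\Lambda_G$.*

*Proof.* By Meyer's theorem, $L\otimes\mathbb Q$ has a null subspace $I_0$ of dimension $6-D$. Identify the completions of $L$ and $M$. For each prime $p$ dividing $|A|$, Witt's theorem gives $\sigma_p\in SO(L\otimes\mathbb Q_p)$ carrying $I_0$ to the subspace $I$ found above.

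By weak approximation [26], there is $\sigma\in SO(L\otimes\mathbb Q)$ such that each $\sigma\sigma_p^{-1}$ preserves $L\otimes\mathbb Z_p$ and acts trivially on its discriminant group. Then $\sigma I_0$ defines the same subgroup $H$ as $I$. Its reduced triple is $(V_{\Lambda_G},K,\bar\phi)$, with $K$ of signature $(r-4,4)$. This is the Narain theory on $\Gamma^{20,4}$. ∎

The lattice $\Lambda_G$ is definite and has no roots. The action of $\bar G$ on $\Gamma^{20,4}$ is therefore that of a group of supersymmetry-preserving symmetries of a nonsingular $K3$ sigma model [5]. Applying six-dimensional duality fiberwise [27] gives the candidate dual
$$\text{Type IIA on }\ \frac{K3\times T^{6-D}}{\bar G}. \tag{2.6}$$
Phases acting on heterotic lattice states become RR Wilson lines. This step rests on the duality conjecture, as it does in [3,6]. None of our theorems depends on it.

We now take the possible groups in turn.

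### 2.1. $\mathbb Z_N$

Let $g\in\mathrm{Co}_0$ have order $N$. Since $1-g$ is invertible on $\Lambda_g\otimes\mathbb Q$, all lifts $\hat g$ to $V_{\Lambda_g}$ are conjugate by characters.

The $N$-th power of the standard lift is trivial for odd $N$. For even $N$, it acts on momentum $\alpha$ by $(-1)^{\alpha\cdot g^{N/2}\alpha}$ [15]. This sign is $+1$ on $\Lambda_g$, since
$$0=\sum_{j=0}^{N-1}\alpha\cdot g^j\alpha\equiv\alpha\cdot g^{N/2}\alpha\pmod 2 .$$
So $W_g=(V_{\Lambda_g})^{\hat g}$ depends only on the class of $g$, and $|A|=N^2\det\Lambda^g$.

In five dimensions we need $r\ge3$. Since $\det g=1$, the rank $r$ is even, so $r\ge4$. There are 42 such classes [28]. Table 1 lists them by Frame shape, with $|A|$ obtained from the fixed lattices of Harada and Lang [29]. The shape $\prod k^{m_k}$ stands for the characteristic polynomial $\prod(x^k-1)^{m_k}$. No two classes have the same pair $(n,|A|)$.

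**Table 1.** The five-dimensional vacua.

| $n$ | $g$ | $\lvert A\rvert$ | $n$ | $g$ | $\lvert A\rvert$ | $n$ | $g$ | $\lvert A\rvert$ |
|---|---|---|---|---|---|---|---|---|
| 21 | $1^{24}$ | $1$ | 3 | $1^{-3}3^9$ | $3^7$ | 1 | $1^{-2}2^43^{-2}6^4$ | $2^63^4$ |
| 13 | $1^82^8$ | $2^{10}$ | 3 | $1^37^3$ | $7^5$ | 1 | $1^{-1}2^{-1}3^36^3$ | $2^43^6$ |
| 9 | $2^{12}$ | $2^{14}$ | 3 | $1^42^13^{-4}6^5$ | $2^83^3$ | 1 | $6^4$ | $2^63^6$ |
| 9 | $1^63^6$ | $3^8$ | 3 | $1^52^{-4}3^16^4$ | $2^23^7$ | 1 | $1^22^{-2}3^24^26^{-2}12^2$ | $2^83^4$ |
| 7 | $1^42^24^4$ | $2^{14}$ | 3 | $2^36^3$ | $2^83^5$ | 1 | $1^12^23^14^{-2}12^2$ | $2^63^5$ |
| 5 | $1^{-8}2^{16}$ | $2^{10}$ | 3 | $1^{-4}2^53^46^1$ | $2^83^7$ | 1 | $1^23^{-2}4^16^212^1$ | $2^{10}3^3$ |
| 5 | $1^82^{-8}4^8$ | $2^{12}$ | 1 | $2^{-4}4^8$ | $2^{10}$ | 1 | $2^14^16^112^1$ | $2^{10}3^4$ |
| 5 | $2^44^4$ | $2^{16}$ | 1 | $1^42^{-2}4^{-2}8^4$ | $2^{12}$ | 1 | $1^{-2}2^23^24^112^1$ | $2^{10}3^5$ |
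| 5 | $3^8$ | $3^{10}$ | 1 | $2^44^{-4}8^4$ | $2^{14}$ | 1 | $1^22^15^{-2}10^3$ | $2^65^3$ |
| 5 | $1^45^4$ | $5^6$ | 1 | $1^{-2}2^34^18^2$ | $2^{15}$ | 1 | $1^32^{-2}5^110^2$ | $2^25^5$ |
| 5 | $1^22^23^26^2$ | $2^63^6$ | 1 | $4^28^2$ | $2^{16}$ | 1 | $2^210^2$ | $2^65^4$ |
| 3 | $1^{-4}2^64^4$ | $2^{14}$ | 1 | $1^33^{-2}9^3$ | $3^8$ | 1 | $1^{-2}2^35^210^1$ | $2^65^5$ |
| 3 | $1^22^14^18^2$ | $2^{15}$ | 1 | $1^{-1}5^5$ | $5^5$ | 1 | $1^12^17^114^1$ | $2^47^4$ |
| 3 | $4^6$ | $2^{16}$ | 1 | $1^211^2$ | $11^4$ | 1 | $1^13^15^115^1$ | $3^45^4$ |

**Theorem 3.** *The five-dimensional moduli space has exactly 42 components, one for each entry of Table 1. Each is a freely acting orbifold $(T^4\times S^1)/\mathbb Z_N$. There are no five-dimensional heterotic islands.*

*Proof.* By Theorem 1 and the table, the algebras that occur are the 42 distinct $W_g$. All have $n\ge1$, so Theorem 2 applies. It remains to show that $W_g$ determines the triple.

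First consider triples $(W_g,M,\phi)$ of signature $(r+1,1)$. The proof of Theorem 1 gives a null line $I$ with $V_I\cong V_\Lambda$. Let $\eta\in A$ be the image of a generator of $M^*\cap I$. The automorphism of $W(H)$ that acts on $W(\eta)$ by $e^{2\pi i/|H|}$ defines an element of $\mathrm{Co}_0$. By the table, this element is conjugate to $g$.

All its lifts to $V_{\Lambda_g}$ are conjugate by characters, and these characters extend to $\Lambda$. The data $(W,\eta,K,\bar\phi)$ are therefore unique up to isomorphism. By Lemma 1 there is exactly one triple of signature $(r+1,1)$.

We transfer this count to signature $(n,5)$ by the method of [30]. Let $E$ be $L$ or $M$, and let $\mathbb A_f$ denote the finite adeles. By (v), the triples with given $W$ and the signature of $E$ are classified by
$$O(E\otimes\mathbb Q)\,\backslash\, O(E\otimes\mathbb A_f)\,/\,\mathcal K .$$
Here $\mathcal K\subset\prod_pO(E\otimes\mathbb Z_p)$ consists of the elements that act on $A$ as some automorphism of $W$ does.

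Let $\vartheta$ denote the pair (determinant, spinor norm). Both lattices are indefinite of rank at least six. Strong approximation for the spin group [26] therefore identifies the double coset space with
$$\vartheta\big(O(E\otimes\mathbb A_f)\big)\Big/\,\vartheta\big(O(E\otimes\mathbb Q)\big)\,\vartheta(\mathcal K).$$
Both lattices contain null vectors, so $\vartheta(O(E\otimes\mathbb Q))=\{\pm1\}\times\mathbb Q^*/\mathbb Q^{*2}$ in each case. The other two groups depend only on the completions and on $\phi$, which $L$ and $M$ share. The two counts agree. ∎

### 2.2. $\mathbb Z_{N_1}\times\mathbb Z_{N_2}$

**Theorem 4.** *Every commuting pair in $\mathrm{Co}_0$ whose fixed lattice has rank at least two gives a four-dimensional vacuum, and all four-dimensional vacua arise in this way. There are finitely many components. The values of $n$ that occur are exactly*
$$n=0,\ 2,\ 4,\ 6,\ 8,\ 10,\ 14,\ 22 .$$

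*Proof.* Let $g_1,g_2$ commute and have common fixed lattice $K$. The commutator of their standard lifts is a $\pm1$-valued character of $\Lambda$. It is trivial on $K$, where both lifts act by scalars.

The map $(1-g_1,1-g_2)$ embeds $\Lambda/K$ in $\Lambda\oplus\Lambda$. The commutator therefore extends to a character of $\Lambda\oplus\Lambda$ of finite order. This means that it can be cancelled by multiplying the two lifts by characters of finite order. The new lifts generate a finite abelian group, and Theorem 1 gives the first claim.

Up to conjugation by characters, the commuting lifts of a given pair to $V_{\Lambda_G}$ are classified by $H^1(\mathbb Z^2,\mathrm{Hom}(\Lambda_G,\mathbb C^*))$. This group is finite, since $\Lambda_G$ has no invariant vectors. So there are finitely many $W$. Each lies in finitely many vacua, since there are finitely many lattices of given rank and determinant.

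The group $\mathrm{Co}_0$ is perfect and has trivial Schur multiplier [31]. Its action on $\mathbb R^{24}$ thus lifts to a homomorphism into $\mathrm{Spin}(24)$. Two commuting elements of a simply connected compact group lie in a common maximal torus [32]. Hence $g_1$ and $g_2$ rotate the same twelve orthogonal planes, and $r$ is even.

If $r>12$, Table 1 shows that every nontrivial element of $\Gamma=\langle g_1,g_2\rangle$ has shape $1^82^8$, with order 2 and trace 8. Then $r=8+16/|\Gamma|$ with $|\Gamma|\in\{1,2,4\}$, which forces $r=24$ or $16$. So $n=r-2$ lies in the stated list.

The positive values occur by compactifying the vacua of Table 1 on a circle. The value $n=0$ occurs for any class with $r=2$, such as $1^123^1$. ∎

Compactification on a circle does not change $W$. The reduction in rank $s=24-r$ is therefore even in every dimension $D\ge4$.

The 28 island twists of [10] are the Frame shapes with $r=2$. Theorem 1 shows at once that each is realized by a consistent orbifold $T^6/\mathbb Z_N$.

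### 2.3. $(\mathbb Z_2)^2$

We now exhibit an island whose algebra is not of the form $W_g$. Write Leech vectors as $x/\sqrt8$ in the usual Golay code coordinates, so that the integers $x_i$ all have the same parity. Let $\pi$ be the character $(-1)^{x_i}$ and $\Lambda_0$ its kernel. Then $\Lambda_0$ is also a sublattice of the Niemeier lattice $A_1^{24}$.

Take two octads meeting in two points, and let $c_1,c_2$ be their complements. Let $g_a$ change the signs of the coordinates in $c_a$. The common fixed lattice is spanned by $(4,\pm4,0,\dots,0)/\sqrt8$. It has rank 2 and determinant 16.

In the Niemeier theory, lift $g_a$ to $\prod_{j\in c_a}(i\sigma_1)_j\in SU(2)^{24}$. These two lifts commute. They act as involutions because the Golay code is self-dual. Restrict them to $V_{\Lambda_0}$, and extend them to lifts $\hat g_a$ on $V_\Lambda$. The squares and the commutator of the $\hat g_a$ then lie in $\{1,\pi\}$.

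If the commutator is $\pi$, multiply $\hat g_2$ by the character $i^{x_j}$ for some $j\in c_1\setminus c_2$. This multiplies both the commutator and $\hat g_2^2$ by $\pi$. So we may take $G=\langle\hat g_1,\hat g_2\rangle$ to be abelian.

Vectors of $\Lambda_G$ have two vanishing coordinates, so $\pi$ is trivial on them. Hence $\bar G=(\mathbb Z_2)^2$. Theorem 1 gives an island with
$$|A|=4^2\cdot16=256 .$$
Every class with $r=2$ has $N\ge6$ and $\det\Lambda^g\ge12$ [29; 11, Table 2], so that $|A|\ge432$. This island therefore lies outside the cyclic families of [11]. We have not determined whether it coincides with the fermionic island of [2].

### 2.4. $(\mathbb Z_2)^k$, $(\mathbb Z_3)^2$, $\mathbb Z_2\times\mathbb Z_4$, $(\mathbb Z_4)^2$ and $\mathbb Z_2\times\mathbb Z_6$

These are the noncyclic groups used in [3]. Each acts freely on the extra torus. The model thus has $W=(V_\Omega)^G$ and $|A|=|G|^2|\det\Omega|$, where $\Omega$ is the coinvariant lattice in $H^2(K3,\mathbb Z)$. Taking $\Omega$ from [33], Theorem 3 identifies the five-dimensional models as follows.

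| $G$ | $n$ | $\lvert\det\Omega\rvert$ | $\lvert A\rvert$ | component |
|---|---|---|---|---|
| $(\mathbb Z_2)^2$ | 9 | $2^{10}$ | $2^{14}$ | $2^{12}$ |
| $(\mathbb Z_3)^2$ | 5 | $3^6$ | $3^{10}$ | $3^8$ |
| $\mathbb Z_2\times\mathbb Z_4$ | 5 | $2^{10}$ | $2^{16}$ | $2^44^4$ |
| $(\mathbb Z_4)^2$ | 3 | $2^8$ | $2^{16}$ | $4^6$ |
| $\mathbb Z_2\times\mathbb Z_6$ | 3 | $2^43^3$ | $2^83^5$ | $2^36^3$ |

Each is therefore T-dual to a cyclic orbifold; for $(\mathbb Z_2)^2$, compare [4,7]. Together with the seven cyclic groups of [3], they account for 12 of the 41 components of reduced rank.

The remaining two models show that our bounds are sharp. The four-dimensional $(\mathbb Z_2)^3$ model has $r=10$ and $|A|=2^6\cdot2^{10}=2^{16}$. The only $W_g$ with $r=10$ has $|A|=2^{14}$, so this model needs two Leech automorphisms. The three-dimensional $(\mathbb Z_2)^4$ model has $s=15$, so the reduction in rank can be odd when $D=3$.

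## 3. Conclusions

The absence of currents in $W$ makes the lift of the half-BPS spectrum a form of singular weight. This one fact forces the Leech lattice to appear. In five dimensions it closes the list of strongly rational heterotic vacua, and supplies each with a candidate Type IIA dual. In four dimensions it does the same for every vacuum with a vector multiplet, once commuting pairs are allowed.

Different commuting pairs can give the same four-dimensional theory, so we have not counted the components there. That is now a finite problem. Our components are also those of the worldsheet theory, and S-duality can relate them further [6,11]. It would be interesting to find the S-dual of the island of Section 2.3.

Two questions remain beyond this method. One is whether strong rationality of $W$ follows from unitarity and modular invariance. The other is the classification in three dimensions, where the auxiliary lattice has three negative directions and there is no holomorphic Borcherds product.
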